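\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{Counterexamples to the Unit Conjecture in Every Congruence Subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The counterexamples to the unit conjecture for the Promislow group $P$ are
strengthened: in $\mathbb{Z}[P]$, and in $\mathbb{F}_d[P]$ for every prime $d$,
there are non-trivial units congruent to $1$ modulo any prescribed non-zero
ideal. An integral domain of coefficients has this property exactly when it is
algebraic over its prime ring.
\end{abstract}

\maketitle

\section{Background}

Let $K$ be an integral domain and $G$ a torsion-free group. A unit of $K[G]$ is
called trivial if it has the form $\lambda g$ with $\lambda\in K^\times$ and
$g\in G$. The unit conjecture of Higman and Kaplansky predicted that there are
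no others. It fails for the torsion-free group
$$P=\langle\, a,b \mid (a^2)^b=a^{-2},\ (b^2)^a=b^{-2}\,\rangle.$$
Gardam found a non-trivial unit over $\mathbb{F}_2$ \cite{Gar21}, and Murray
found a family of them in each prime characteristic \cite{Mur}. Gardam later
treated $\mathbb{C}$ \cite{Gar23}. In November 2026, O'Neill and Astra settled
the integral case \cite{OA}, and Bartholdi and Mikhailov have since given another
integral unit, with a short proof \cite{BM}. We will use these results in the
following form.

\begin{thm}[Gardam, Murray, O'Neill--Astra]\label{known}
Let $k$ be $\mathbb{Z}$, or $\mathbb{F}_d$ for a prime $d$. Then $k[P]$ has a
non-trivial unit.
\end{thm}

Each of these units comes from a particular identity among particular
polynomials, and one may ask how much freedom there really is. Given a non-zero
two-sided ideal $I$, is there a non-trivial unit $u$ with $u-1\in I$? For some
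special ideals the answer is visible: the unit of \cite{BM} is congruent to $1$
modulo $b^2-1$. For a general ideal there is no obvious candidate, and since the
quotient ring can be infinite, taking powers of a known unit need not help.
This note shows that the answer is yes for every ideal, and determines the
coefficient domains for which this remains true (Theorem~\ref{main}).

The notation extends that of \cite{Gar21,Mur}. Set $c=ab$ and $x=a^2$, $y=b^2$,
$z=c^2$. From now on $k$ is $\mathbb{Z}$ or $\mathbb{F}_d$, and
$$R=k[P],\qquad S=k[x^{\pm1},y^{\pm1},z^{\pm1}].$$
An element of $R$ has a unique expression $p+qa+rb+sc$ with $p,q,r,s\in S$. Let
$F$ be the field of fractions of $S$. Conjugation $f^g=gfg^{-1}$ extends to $F$,
where it is given by
\begin{displaymath}
f^a=f(x,y^{-1},z^{-1}),\quad f^b=f(x^{-1},y,z^{-1}),\quad f^c=f(x^{-1},y^{-1},z).
\end{displaymath}
For $g\in\{a,b,c\}$ let $E_g$ be the fixed field of $g$, and let
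$L=E_a\cap E_b$. Then $F/L$ is Galois of degree $4$, its quadratic subextensions
are the $E_g$, and its norm is $N(f)=ff^af^bf^c$.

Two classical facts are needed. First, $P$ is supersolvable, so $K[P]$ has no
zero divisors for any integral domain $K$ \cite{For}. Inverting the non-zero
elements of $S\cap L$ therefore embeds $R$ in
$$D=F\oplus Fa\oplus Fb\oplus Fc,$$
which is a division ring of finite dimension over its center $L$. Second, the
centralizer $P_g=\langle x,y,z,g\rangle$ of $g^2$ in $P$ has index $2$ and is of
the form $\mathbb{Z}^2\rtimes\mathbb{Z}$, so $k[P_g]$ has only trivial units
\cite{Hig}.

Two of the ideas below have been used before. Craven and Pappas studied units of
$K[P]$ by localizing and factoring them into binomials \cite{CP}, and the
integral units of \cite{OA,BM} are commutators in which denominators cancel. The
new step is to study the set of all denominators that can be cancelled, and to
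show that it is closed under enough arithmetic to contain every polynomial.

\section{New Results}

Let $U$ be the unit group of $R$. For a two-sided ideal $I$, let $U(I)$ be the
normal subgroup of units congruent to $1$ modulo $I$. Call a subgroup of $U$
\emph{large} if it is normal and not contained in $k^\times$. Note that
$U\cap L=k^\times$, because the units of $S$ are scalar multiples of monomials.
Also, a unit $u$ with $u^n=\mu\in k^\times$ for some $n\ge1$ is a scalar. To see
this, split $u^n-\mu$ into linear factors over an algebraically closed field
containing $k$, and use the absence of zero divisors.

We write $[u,v]=uvu^{-1}v^{-1}$, so that
\begin{equation}\label{comm}
[u,v]-1=\big((u-1)(v-1)-(v-1)(u-1)\big)u^{-1}v^{-1}.
\end{equation}
The first task is to make sure that commutators do not collapse. This is the only
place where Theorem~\ref{known} is used.

\begin{lem}\label{large}
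Let $H$ be large and let $X\in D\setminus L$. Then $[X,u]\notin L$ for some
$u\in H$.
\end{lem}

\begin{proof}
We first show that the $L$-span $B$ of any large subgroup is $D$. It is a
finite-dimensional subalgebra of $D$, hence a division ring. It is stable under
conjugation by $U$, and $B\ne L$.

Suppose that $p+qa+rb+sc\in B$ with $s\ne0$. Applying $w\mapsto xwx^{-1}-w$ and
then $w\mapsto ywy^{-1}-w$ gives
$$e=(x^2-1)(y^2-1)sc\in B.$$
So $B$ contains $[x,e]=x^2$ and $[y,e]=y^2$. No non-trivial automorphism of $F/L$
fixes both of these, so $B$ contains $F$, and therefore $Fc$. The same argument
applies when $q\ne0$ or $r\ne0$. Thus if $B\ne D$, then $B$ is $E_g$, $F$ or
$F+Fg$ for some $g\in\{a,b,c\}$.

The center of $F+Fg$ is $E_g$, and every automorphism of $F/L$ preserves $E_g$.
So in all three cases each $u\in U$ induces an automorphism of $E_g/L$, and
$ug^2u^{-1}=g^{\pm2}$. After multiplying $u$ by an element of $P$, we may assume
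that it commutes with $g^2$. Then $u$ and $u^{-1}$ lie in $k[P_g]$, so $u$ is
trivial. This contradicts Theorem~\ref{known}, and hence $B=D$.

Now suppose that $XuX^{-1}=\lambda_u u$ with $\lambda_u\in L$ for every $u\in H$.
Taking determinants of left multiplication on the right $F$-vector space $D$
gives $\lambda_u^4=1$. So $X$ centralizes the group generated by the fourth
powers in $H$. That group is large, so it spans $D$, and we get the contradiction
$X\in L$.
\end{proof}

By Lemma~\ref{large} and \eqref{comm}, if $U(I)$ and $U(J)$ are large, then so is
$U(IJ+JI)$. Call a non-zero $f\in S$ \emph{good} if $U(N(f)R)$ is large. Units
of $S$ are good, and so are products, divisors and conjugates $f^g$ of good
elements. Hence
$$M=\{\,f_1/f_2 : f_1,f_2\text{ good}\,\}$$
is a Galois-stable subgroup of $F^\times$, and the elements of $M\cap S$ are
exactly the good ones. Our aim is to prove that $M=F^\times$.

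To begin with, $I=(1-x)R$ is a two-sided ideal and $x\in U(I)$. So $U(I)$,
$U(I^2)$ and $U(I^4)$ are large. As $I^4=N(1-x)R$, the polynomial $1-x$ is good.
So are $1-y$ and $1-z$. The next lemma allows us to use good polynomials as
denominators while looking for further ones.

\begin{lem}\label{clear}
Let $\delta\in S\cap L$ be good and let $0\ne f\in S$. Suppose that
$R[\delta^{-1}]$ has a unit $X\notin L$ with $X-1\in N(f)R[\delta^{-1}]$. Then
$f$ is good.
\end{lem}

\begin{proof}
Choose $n\ge1$ with $\delta^n(X-1)\in N(f)R$ and $\delta^nX^{-1}\in R$. The group
$U(\delta^{2n}R)$ is large, so it contains an element $u$ with $[X,u]\notin L$.
Since $\delta$ is central, \eqref{comm} shows that $[X,u]$ and its inverse
$[u,X]$ both lie in $1+N(f)R$.
\end{proof}

Suitable elements $X$ can be found in the quaternion algebras $F+Fg$.

\begin{lem}\label{quat}
Let $g\in\{a,b,c\}$ and $1\ne\psi\in M$. If $1-g^2\psi\psi^g\in M$, then
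$1-\psi\in M$.
\end{lem}

\begin{proof}
We know that $1-g^2\in M$, so we may assume that $\psi\ne g^{-2}$. Embed $F+Fg$
in the $2\times2$ matrices over $F$ by
\begin{displaymath}
p+qg\longmapsto\begin{pmatrix}p&q\\ g^2q^g&p^g\end{pmatrix}.
\end{displaymath}
Call $p+qg$ \emph{full} if $pq\ne0$, and pick $t\in\{x,y,z\}$ different from
$g^2$.

We claim that if $Y$ and $Z$ are full, then so is $[Y,t^nZt^{-n}]$ for all but
finitely many $n$. Conjugation by $t^n$ multiplies the entries $Z_{12}$ and
$Z_{21}$ by $\xi$ and $\xi^{-1}$, where $\xi=t^{2n}$. If $\xi$ is treated as an
indeterminate, the commutator is a Laurent polynomial in $\xi$, in which the
coefficient of $\xi^2$ is
\begin{displaymath}
\frac{Y_{21}Z_{12}^2}{\det Y\det Z}
\begin{pmatrix}0&Y_{11}\\0&Y_{21}\end{pmatrix}.
\end{displaymath}
So each entry in the second column of the commutator vanishes for only finitely
many $n$, which proves the claim. Let $Y*Z$ denote any full commutator of this
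form.

Choose a good $\delta\in S\cap L$ such that $\psi$, $1-g^2$ and
$1-g^2\psi\psi^g$ are units of $S'=S[\delta^{-1}]$. The product of the norms of
good numerators and denominators for these three elements will do. Since
$$(1-g)(1+g)=1-g^2,\qquad (1-g\psi)(1+g\psi)=1-g^2\psi\psi^g,$$
both $1-g$ and $1-g\psi$ are units of the ring $Q=S'+S'g$. Put $\phi=1-\psi$ and
$$Y_0=(1-g)^{-1}(1-g\psi)=\frac{1-g^2\psi}{1-g^2}+\frac{\phi^g}{1-g^2}\,g.$$
This is a full unit of $Q$. Pick $h\in\{a,b,c\}$ different from $g$. Conjugation
by $h$ preserves $Q$ and preserves fullness, so
$$Y_1=Y_0*Y_0,\quad Y_2=Y_1*Y_1,\quad Y_3=Y_2*Y_2,\quad Y_4=Y_3*(hY_3h^{-1})$$
are full units of $Q$ too.

Reduce the matrix entries modulo $\phi S'$. Then $Y_0$ and $t$ become upper
triangular, so $Y_1$ becomes upper unitriangular and $Y_2$ becomes the identity.
If $Y_2=p+qg$, this says that $\phi$ divides $p-1$, $q$, $p^g-1$ and $q^g$. Hence
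$Y_2-1\in\mathfrak aQ$, where $\mathfrak a=\phi S'\cap\phi^gS'$. As
$\mathfrak a$ is stable under $g$, the ideal $\mathfrak aQ$ is two-sided, and
\eqref{comm} gives
$$Y_3-1\in\mathfrak a^2Q\subseteq\phi\phi^gQ.$$
The elements $\phi\phi^g$ and $(\phi\phi^g)^h$ are central in $Q$ and their
product is $N(\phi)$. So \eqref{comm} gives $Y_4-1\in N(\phi)Q$. Finally, write
$\phi=f/\delta^j$ with $f\in S$. Lemma~\ref{clear} with $X=Y_4$ shows that $f$ is
good.
\end{proof}

Applying Lemma~\ref{quat} to two different generators gives a rule that refers
only to the field $F$.

\begin{thm}\label{rule}
If $\psi\in M$ and $N(\psi)=1$, then $1-\psi\in M\cup\{0\}$.
\end{thm}

\begin{proof}
Assume $\psi\ne1$ and put $\rho=x\psi\psi^a\in M$. Then
$1-\rho=(1-a\psi)(1+a\psi)\ne0$, and $\rho\rho^b=N(\psi)=1$. Since $1-y\in M$,
Lemma~\ref{quat} applied to $b$ and $\rho$ gives $1-\rho\in M$. This is the
hypothesis needed to apply it to $a$ and $\psi$.
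\end{proof}

Theorem~\ref{rule} only lets us subtract elements of equal norm. We now turn it
into unrestricted addition inside a large subfield.

\begin{thm}\label{all}
Every non-zero element of $S$ is good.
\end{thm}

\begin{proof}
Let $F_0$ be the subfield of $F$ generated by $x+x^{-1}$, $y+y^{-1}$ and
$z+z^{-1}$. A non-zero $f\in S$ divides the product of the eight polynomials
$f(x^{\pm1},y^{\pm1},z^{\pm1})$, which lies in $S\cap F_0$. So it is enough to
prove that $F_0^\times\subseteq M$. A bar will denote the non-trivial
automorphism of $E_g/L$.

\medskip
\noindent\emph{Characteristic other than $2$.} Define
$$T_g=\{\,\tau\in E_g : \tau\ne0,\ \bar\tau=-\tau,\ 1+\tau\in M\,\},\qquad
T=T_a\cup T_b\cup T_c.$$
Theorem~\ref{rule} with $\psi=-1$ and $\psi=-g^2$ shows that $2$ and $1+g^2$ lie
in $M$. Hence
$$\tau_g=\frac{g^2-1}{g^2+1}\in T_g.$$
For any $\tau\in T$ we have $1-\tau=\overline{1+\tau}\in M$, so
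$\psi_\tau=(1+\tau)/(1-\tau)$ is an element of $M$ of norm $1$. Since
$$1-\psi_\tau=\frac{-2\tau}{1-\tau},\qquad
1+\psi_\tau\psi_{\tau'}=\frac{2(1+\tau\tau')}{(1-\tau)(1-\tau')},$$
Theorem~\ref{rule} gives
\begin{equation}\label{tan}
\tau\in M\quad\text{and}\quad 1+\tau\tau'\in M\cup\{0\}
\qquad(\tau,\tau'\in T).
\end{equation}
It follows that each $T_g$ is closed under negation and inversion, and that
$T_aT_b\subseteq T_c$. Using inverses we get $T_aT_b=T_c$, and likewise for every
permutation of $a,b,c$. Therefore a product of two elements of the same $T_g$
lies in the group
$$C=\{\,\kappa\in L^\times:\kappa T=T\,\}.$$
Thus $\Gamma=C\cup T$ is a subgroup of $M$, and $C$ contains $-1$ and all
squares of elements of $\Gamma$.

For non-zero $\alpha,\beta$ write $\alpha\sim\beta$ if $\alpha/\beta\in C$. We
claim that
\begin{equation}\label{sq}
1+\kappa\ \sim\ 1+\kappa w^2\qquad(\kappa\in C,\ w\in\Gamma)
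\end{equation}
whenever both sides are non-zero. If $w\in T_g$, put
$v=w(1+\kappa)/(1+\kappa w^2)$. Then $v\in E_g$ and $\bar v=-v$, and by
\eqref{tan},
$$1+v=\frac{(1+w)(1+\kappa w)}{1+w\cdot\kappa w}\in M.$$
So $v\in T_g$ and $v/w\in C$, as claimed. If $w\in C$, choose
$\tau\in\{\tau_a,\tau_b\}$ with $1+\kappa w^2\tau^2\ne0$. By the case just
treated, both sides of \eqref{sq} are equivalent to this element.

Now take $\theta=\tau_a^2$, which is not a constant. By \eqref{sq},
$1-\theta\sim1-\theta^2$, so $1+\theta\in C$. Also $1+1\sim1+\theta$, so
$2\in C$. We may therefore use $w=2/(1+\theta)$ in \eqref{sq}, and obtain
$$1-\theta\ \sim\ 1-\frac{4\theta}{(1+\theta)^2}
=\frac{(1-\theta)^2}{(1+\theta)^2}.$$
So $1-\theta\in C$ as well. Let $\Sigma=\{\pm w^2:w\in\Gamma\}$, a subgroup of
$C$. Applying \eqref{sq} with $\kappa=\pm\theta$ gives
\begin{equation}\label{two}
1+\sigma\in C\cup\{0\}\qquad(\sigma\in\Sigma).
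\end{equation}

We show by induction on the number of terms that every finite sum of elements of
$\Sigma$ lies in $C\cup\{0\}$. For at most two terms this follows from
\eqref{two}. Write a longer sum as $\beta+\sigma'$ with $\beta=\alpha+\sigma$,
where $\sigma,\sigma'\in\Sigma$ and, by induction, $\alpha,\beta\in C\cup\{0\}$.
If $\beta$ is $0$ or $\pm\sigma$, we are back to at most two terms. Otherwise
$\kappa=\sigma/\beta$ lies in $C$ and differs from $\pm1$, and
$$1-\kappa=\frac\alpha\beta\in C,\qquad
1+\kappa=\frac{1-\kappa^2}{1-\kappa}\in C,$$
where the second statement uses \eqref{two}. Write $\sigma'=\pm\sigma w^2$ with
$w\in\Gamma$. Then $\beta+\sigma'=\beta(1\pm\kappa w^2)$ lies in $C\cup\{0\}$ by
\eqref{sq}, which completes the induction.

In particular $M$ contains every non-zero element of the ring
$k[\tau_a^2,\tau_b^2,\tau_c^2]$, and hence of its field of fractions. That field
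is $F_0$, because $g^2+g^{-2}=2(1+\tau_g^2)/(1-\tau_g^2)$.

\medskip
\noindent\emph{Characteristic $2$.} Here there is an additive version of the
same argument. Define
$$T_g=\{\,\tau\in E_g\cap M:\bar\tau=\tau+1\,\},\qquad T=T_a\cup T_b\cup T_c.$$
The set $T_g$ contains $\tau_g=1/(1+g^2)$ and is closed under adding $1$. For
$\tau,\tau'\in T$, Theorem~\ref{rule} applies to
$\psi=(\tau+1)\tau'/\big(\tau(\tau'+1)\big)$ and gives
$\tau+\tau'\in M\cup\{0\}$. It follows that $T_a+T_b=T_c$, and likewise for every
permutation of $a,b,c$. Therefore a sum of two elements of the same $T_g$ lies in
the additive group
$$C=\{\,\kappa\in L:\kappa+T=T\,\}.$$
We have $1\in C$, and $C\subseteq M\cup\{0\}$ because
$\kappa=(\kappa+\tau)+\tau$.

Put $n_g=\tau_g(\tau_g+1)=1/(g^2+g^{-2})$. For $0\ne\kappa\in C$, the element
$$\tau_g+\frac{n_g}{\kappa}=\frac{\tau_g(\tau_g+1+\kappa)}{\kappa}$$
lies in $M$, hence in $T_g$. So $C\setminus\{0\}$ is closed under
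$\kappa\mapsto n_g/\kappa$. We finish with the computation behind Hua's identity.
For $\kappa\in C\setminus\{0,1\}$, the group $C$ contains in turn
$$n_g+\frac{n_g}{1+\kappa}=\frac{n_g\kappa}{1+\kappa},\qquad
\frac{1+\kappa}{\kappa},\qquad \frac1\kappa,\qquad n_g\kappa.$$
As $n_g\in C$ too, $C$ is stable under multiplication by each $n_g$. So it
contains the ring $k[n_a,n_b,n_c]$, whose field of fractions is $F_0$.
\end{proof}

It remains to discard the trivial units and to consider other coefficients. The
result is as follows.

\begin{thm}\label{main}
Let $P=\langle\, a,b \mid (a^2)^b=a^{-2},\ (b^2)^a=b^{-2}\,\rangle$, and let $K$
be an integral domain with prime ring $k$. The following are equivalent.
\begin{enumerate}
\item[(i)] Every element of $K$ is a root of a non-zero polynomial over $k$.
\item[(ii)] For every non-zero two-sided ideal $I$ of $K[P]$, there is a
non-trivial unit $u$ with $u-1\in I$.
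\item[(iii)] For every non-zero two-sided ideal $I$ of $K[P]$, the set $1+I$
contains a non-abelian free group of units of $k[P]$, in which $1$ is the only
trivial unit.
\end{enumerate}
In particular, \textup{(ii)} and \textup{(iii)} hold for $K=\mathbb{Z}$ and for
$K=\mathbb{F}_d$ with $d$ any prime.
\end{thm}

\begin{proof}
Assume (i). The construction of $D$ works equally well over $K$, and inverting a
non-zero element of $I$ there shows that $I$ contains a non-zero
$f\in K[x^{\pm1},y^{\pm1},z^{\pm1}]$. By (i), $f$ is a root of a polynomial over
$S$ with non-zero constant term $f_0$, and then $f_0\in I$. By
Theorem~\ref{all}, the group
$$H=U\big(N((1-x)(1-y)f_0)R\big)$$
is large, and it lies in $1+I$. If a trivial unit $\lambda g$ is congruent to $1$
modulo both $1-x$ and $1-y$, then $\lambda=1$ and
$g\in\langle x\rangle\cap\langle y\rangle=1$. So $1$ is the only trivial unit in
$H$. Units of finite order are scalars, so $H$ is torsion-free.

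The group $H$ is linear over $F$, so it has a largest solvable normal subgroup
$H_0$ by Zassenhaus's theorem \cite[Chapter 3]{Weh}. This subgroup is normal in
$U$. By Lemma~\ref{large} the derived subgroup of a large group is large, so
$H_0$ is not large, and hence $H_0=1$. By Tits's theorem \cite{Tit}, a linear
group with no non-abelian free subgroup has a solvable normal subgroup with
locally finite quotient. As $H$ is non-trivial and torsion-free, it must contain
a non-abelian free group. This proves (iii), and (iii) clearly implies (ii).

Finally, suppose that $\lambda\in K$ is transcendental over $k$. We show that
(ii) fails for the ideal $I$ generated by the central element $z+z^{-1}-\lambda$.
Let $u$ be any unit of $K[P]$, and let $O$ be a valuation ring of the field of
fractions of $K$ that contains the prime field. Let $\alpha$ and $\beta$ be
coefficients of least valuation in $u$ and $u^{-1}$. Then $u/\alpha$ and
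$u^{-1}/\beta$ have non-zero images in the group ring over the residue field of
$O$. That ring has no zero divisors, so their product $(\alpha\beta)^{-1}$ is a
unit of $O$. Hence every product of a coefficient of $u$ with a coefficient of
$u^{-1}$ lies in $O$. Since this holds for every $O$, these products are
algebraic over the prime field.

Thus some non-zero scalar multiple of $u=p+qa+rb+sc$ has algebraic coefficients.
If $u-1\in I$, then $q$, $r$ and $s$ vanish identically in $x$ and $y$ when $z$
is set equal to a root of $z+z^{-1}=\lambda$. Such a root is transcendental, so
$q=r=s=0$. Then $u$ is a unit of $K[x^{\pm1},y^{\pm1},z^{\pm1}]$, and so it is
trivial.
\end{proof}

In the coordinates of \cite{Gar21,Mur}, this says that for any non-zero Laurent
polynomial $f(x,y,z)$ over $\mathbb{Z}$ or $\mathbb{F}_d$, there is a non-trivial
unit $p+qa+rb+sab$ in which $f$ divides each of $p-1$, $q$, $r$ and $s$. More
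generally, every non-zero $w\in k[P]$ occurs in a non-trivial unit of the form
$1+wvw$. Indeed, $w$ divides a non-zero central element $\delta$ on both sides, so
$wRw$ contains the ideal $\delta^2R$.

Theorem~\ref{main} concerns the kernel of the map from the units of $K[P]$ to the
units of $K[P]/I$. It does not determine the image of this map, which we leave
open.

\end{document}
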